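\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Brownian Motion on a Generic Riemannian Manifold\\ Has No Efficient Markovian Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coupling of two Brownian motions is efficient if the tail of its coupling time decays at the rate of the spectral gap. On any closed manifold of dimension at least three we show that, for an open and dense set of smooth metrics, no co-adapted coupling from two distinct points is efficient. On surfaces this holds for a set of metrics which is open and dense in the $C^2$ topology. The proof rests on a rigidity property, involving the Ricci tensor, of an order preserved by the heat semigroup. For these metrics a short look into the future does not restore efficiency, whereas a sufficiently long bounded one does.
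\end{abstract}

\section{Introduction}

Let $M$ be a closed connected smooth manifold of dimension $n\ge2$, with a smooth Riemannian metric $g$ and distance $d$. By Brownian motion we mean the diffusion generated by the Laplace--Beltrami operator $\Delta$. We write $P_t=e^{t\Delta}$, and $\lambda$ for the spectral gap, that is, the smallest positive eigenvalue of $-\Delta$.

A coupling from $(x,y)$ is a pair $(X,Y)$ of Brownian motions on one probability space, with $X_0=x$ and $Y_0=y$. Its coupling time is
\begin{equation}
\tau=\inf\{t\ge0:\ X_s=Y_s\ \text{for all } s\ge t\}.
\end{equation}
The coupling is \emph{co-adapted} if $X$ and $Y$ are Brownian motions with respect to a common filtration; all Markovian couplings are of this kind. Following Burdzy and Kendall~\cite{BuK}, we call it \emph{efficient} if
\begin{equation}\label{eff}
\limsup_{t\to\infty}\frac1t\log P(\tau>t)\le-\lambda .
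\end{equation}
Maximal couplings~\cite{Gr,SS} satisfy (\ref{eff}), but in general they anticipate the whole future. The problem is whether (\ref{eff}) can be achieved without anticipation. Our aim is to show that for a generic metric it cannot: there are $c,\delta>0$ such that, for all $x,y\in M$ and every co-adapted coupling from $(x,y)$,
\begin{equation}\label{main}
P(\tau>t)\ \ge\ c\,d(x,y)\,e^{-(\lambda-\delta)t},\qquad t\ge0 .
\end{equation}

Reflection couplings on manifolds were constructed by Kendall~\cite{Ke} and Cranston~\cite{Cr}. Chen and Wang~\cite{CW1,CW2} combined couplings with a change of the distance function to bound $\lambda$ from below, and their method is sharp in dimension one and on round spheres. The existence problem for efficient co-adapted couplings was raised by Burdzy and Kendall~\cite{BuK}. They treated finite chains and reflecting Brownian motion in some planar domains, and related efficiency to the impossibility of transposing the two coupled particles. For monotone finite chains, Salez~\cite{Sa} proved that the absolute spectral gap equals the coarse Ricci curvature of Ollivier~\cite{Ol}, optimized over the distance.

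In the negative direction, Kuwada~\cite{Ku} and Banerjee and Kendall~\cite{BaK2} showed that a \emph{maximal} Markovian coupling forces a reflection symmetry, and the conclusion of~\cite{BaK2} points to efficiency as a question made pressing by this rigidity. Their arguments use equality in the coupling inequality at every time, so they give no information about (\ref{eff}). Markovian couplings are also known to miss the decay rate of the total variation distance for the Kolmogorov diffusion~\cite{BaK1} and for kinetic Langevin diffusions~\cite{BCS}; there the obstruction comes from the degeneracy of the noise. To our knowledge, the problem for Brownian motion with a generic metric has remained open.

We first show that (\ref{main}) holds unless the heat semigroup preserves a nontrivial preorder for which the first eigenfunction is increasing (Theorem~\ref{t31}). This step is in the spirit of~\cite{BuK}. The main work is to exclude such a preorder, which a priori is only a closed relation. We prove that its maximal points form a convex set, invariant under the gradient flow of the scalar curvature (Lemma~\ref{l42}), and that the normal to this set is an eigenvector of the Ricci tensor (Proposition~\ref{p41}). This yields explicit sufficient conditions for inefficiency (Theorem~\ref{t41}), which are generic if $n\ge3$. Surfaces need a separate construction, and there we obtain density only in $C^{2,\alpha}$, $\alpha<1$. The result is Theorem~\ref{t42}. It implies that, generically, no choice of distance makes the contraction rate of the semigroup equal to $\lambda$ (Corollary~\ref{c31}). The obstruction persists under a short look-ahead, and disappears under a long one (Theorem~\ref{t43}). Short-time heat kernel asymptotics were applied to couplings in~\cite{Ku,BaK2}, finite look-ahead couplings appear in~\cite{BaK1}, and other restrictions on convex sets in generic manifolds are due to Lytchak and Petrunin~\cite{LP}.

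Section 2 collects the known results that we use. Section 3 defines the order and relates it to couplings. Section 4 studies its maximal points and contains the main theorems. The two perturbation arguments are carried out in the Appendix.

\section{Preliminaries}

We denote by $\Ric$ and $S$ the Ricci and scalar curvatures, and by $p_t(x,y)$ the heat kernel. The Hessian $\nabla^2S$ is regarded as an endomorphism. The space of smooth metrics on $M$ is denoted by $\cR$. Unless another topology is named it carries the $C^\infty$ topology, in which it is a Baire space. We put $\N=\{1,2,\dots\}$.

Part (i) of the first lemma is due to Varadhan~\cite{Va}. For the remainder estimate in (ii) see~\cite[Theorem 1.1]{Lu}, and for the coefficients see~\cite[Chapter 2]{BGV}. The value of $\nabla v_1(0)$ follows because the second heat coefficient is symmetric in its two arguments and equals $S/6$ on the diagonal.

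\begin{lemma}\label{l21}
{\rm(i)} As $t\downarrow0$, $4t\log p_t(x,y)\to-d(x,y)^2$ uniformly on $M\times M$.

{\rm(ii)} In normal coordinates $z$ on a small ball centred at $a\in M$,
\begin{equation}\label{heat}
p_t(z,a)=(4\pi t)^{-n/2}e^{-|z|^2/4t}\big(v_0(z)+t\,v_1(z)+O(t^2)\big),
\end{equation}
with the remainder estimated in $C^2$. The functions $v_0,v_1$ are smooth, and
\begin{equation}\label{coef}
v_0(z)=1+\tfrac1{12}\Ric_a(z,z)+O(|z|^3),\qquad \nabla v_1(0)=\tfrac1{12}\nabla S(a).
\end{equation}
\end{lemma}

We call a closed set \emph{convex} if it contains the minimizing geodesic between any two of its points whose distance is less than the injectivity radius of $M$. Distinct components of such a set are at positive distance. The next three lemmas are taken from Cheeger and Gromoll~\cite[Theorem 1.6]{CG}, Uhlenbeck~\cite{Uh} and Strassen~\cite{St}, respectively.

\begin{lemma}\label{l22}
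Each component of a closed convex set is the closure of a connected embedded totally geodesic submanifold, which is relatively open in the set.
\end{lemma}

\begin{lemma}\label{l23}
The metrics for which $\lambda$ is simple and its eigenfunction is a Morse function form an open dense subset of $\cR$.
\end{lemma}

\begin{lemma}\label{l24}
Let $K\subset M\times M$ be a closed partial order, and let $\mu,\mu'$ be finite measures of equal mass. Suppose that $\mu(U)\ge\mu'(U)$ for each closed set $U$ such that $y\in U$ and $(x,y)\in K$ imply $x\in U$. Then some measure carried by $K$ has marginals $\mu$ and $\mu'$.
\end{lemma}

\section{Formulation of the problem and the related order}

We shall work with a class of couplings larger than the co-adapted one.

\begin{definition}
Let $h>0$. A coupling is $h$-co-adapted if there is a filtration $(\cF_s)$, indexed by $s\in\{0,h,2h,\dots\}$, to which $(X_s,Y_s)$ is adapted and such that, for all $f\in C(M)$,
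$$E[f(X_{s+h})\,|\,\cF_s]=P_hf(X_s),\qquad E[f(Y_{s+h})\,|\,\cF_s]=P_hf(Y_s).$$
\end{definition}

Such a coupling may look ahead as far as the next multiple of $h$. A co-adapted coupling is $h$-co-adapted for every $h$. From now on we make the following assumption.

\medskip
\noindent{\bf(H3.1)} The eigenvalue $\lambda$ is simple.
\medskip

Let $\phi$ be its eigenfunction, of norm one in $L^2(m)$, where $m$ is the normalized volume. Let $\cA$ be the smallest set of smooth functions which contains $\phi$ and is stable under the operations
\begin{itemize}
\item[(a)] $f\mapsto P_tf$, for $t>0$;
\item[(b)] $(f_1,\dots,f_k)\mapsto F(f_1,\dots,f_k)$, for $F\in C^\infty(\R^k)$ nondecreasing in each variable.
\end{itemize}
Each element of $\cA$ is obtained from $\phi$ by finitely many operations. We define $\cA_h$ in the same way, with $t$ restricted to $h\N$. We put
\begin{equation}
y\preceq x\quad\Longleftrightarrow\quad f(y)\le f(x)\ \text{ for all } f\in\cA .
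\end{equation}
This relation is closed, reflexive and transitive. We call it \emph{the order}, although it need not be antisymmetric, and we call it \emph{trivial} if $y\preceq x$ implies $y=x$. Changing the sign of $\phi$ only reverses it. Let $\cC$ be the set of all $u\in C(M)$ with $u(y)\le u(x)$ whenever $y\preceq x$. The next lemma is a form of Nachbin's approximation theorem~\cite{Na}.

\begin{lemma}\label{l31}
The uniform closure of $\cA$ is $\cC$. In particular, $P_t\cC\subset\cC$.
\end{lemma}

\begin{proof}
The closure lies in $\cC$. By mollifying $F$, it is stable under (b) for all continuous nondecreasing $F$, so it is a lattice. By the lattice version of the Stone--Weierstrass theorem, it suffices to interpolate each $u\in\cC$ at any two points $x,y$. If $u(x)=u(y)$, a constant does this. If $u(x)>u(y)$, then $x\preceq y$ fails. So $f(x)>f(y)$ for some $f\in\cA$, and an increasing affine function of $f$ interpolates $u$.
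\end{proof}

\begin{lemma}\label{l32}
Suppose that the order is trivial. Then there is $h_0>0$ such that, for each $h\le h_0$, there are $f_1,\dots,f_N\in\cA_h$ with
\begin{equation}\label{cert}
\sum_{i=1}^N\big(f_i(y)-f_i(x)\big)^+\ \ge\ d(x,y),\qquad x,y\in M.
\end{equation}
Moreover, all metrics in a $C^2$ neighbourhood of $g$ satisfy {\rm(H3.1)} and have trivial order.
\end{lemma}

\begin{proof}
By Lemma~\ref{l31}, $\cA$ is dense in $C(M)$. The operator $P_t$ is bounded from $C(M)$ to $C^1(M)$, and $P_t\psi\to\psi$ in $C^1$ as $t\downarrow0$ if $\psi$ is smooth. Hence every smooth function is a $C^1$ limit of elements of $\cA$.

Let $\psi_1,\dots,\psi_N$ be the coordinates of a smooth embedding of $M$ in a Euclidean space, together with their negatives. After scaling, $\sum_i(\psi_i(y)-\psi_i(x))^+\ge3d(x,y)$. Choose $f_i\in\cA$ with
\begin{equation}\label{close}
\|\nabla(f_i-\psi_i)\|_\infty<1/N .
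\end{equation}
For any functions satisfying (\ref{close}), the left side of (\ref{cert}) is at least $2d(x,y)$.

Now fix a finite formula for each $f_i$, and give the metrics the $C^2$ topology. Simplicity of $\lambda$ is an open condition, and $\phi\in C^1$ depends continuously on the metric. The map $(g,t,f)\mapsto P_tf$ is continuous from $\cR\times(0,\infty)\times C(M)$ to $C^1(M)$: the maximum principle gives continuity in the uniform norm, and the Schauder estimates give locally uniform $C^2$ bounds. So the value of each formula depends continuously, in $C^1$, on the metric and on the times occurring in it. Thus (\ref{close}) survives when these times are rounded up to multiples of a small $h$, and when $g$ is slightly perturbed. This gives (\ref{cert}) in both cases. Finally, (\ref{cert}) implies that the order is trivial.
\end{proof}

\begin{lemma}\label{l33}
For each $f\in\cA_h$ there is $T_f$ with the following property. For each $T\in h\N$ with $T\ge T_f$ there is a constant $C$ such that, for all $h$-co-adapted couplings and all $s\in\{0,h,2h,\dots\}$,
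\begin{equation}\label{back}
\big(f(Y_s)-f(X_s)\big)^+\le C\,E\big[\big(\phi(Y_{s+T})-\phi(X_{s+T})\big)^+\,\big|\,\cF_s\big].
\end{equation}
\end{lemma}

\begin{proof}
For $t\in h\N$ and $u\in C(M)$, Jensen's inequality gives
\begin{equation}\label{jensen}
\big(P_tu(Y_s)-P_tu(X_s)\big)^+\le E\big[\big(u(Y_{s+t})-u(X_{s+t})\big)^+\,\big|\,\cF_s\big].
\end{equation}
We use induction on the formula for $f$. Since $P_T\phi=e^{-\lambda T}\phi$, the case $f=\phi$ follows from (\ref{jensen}). If the assertion holds for $u$, then (\ref{jensen}) gives it for $P_tu$, with $T_u+t$ in place of $T_u$. If $f=F(f_1,\dots,f_k)$, then $F$ is nondecreasing and locally Lipschitz, so $(f(y)-f(x))^+\le C\sum_i(f_i(y)-f_i(x))^+$. The assertion therefore passes from the $f_i$ to $f$.
\end{proof}

\begin{theorem}\label{t31}
Assume {\rm(H3.1)} and that the order is trivial. For each $h\le h_0$ there are $c>0$, $\delta\in(0,\lambda)$ and $T\in h\N$ such that every $h$-co-adapted coupling from any $(x,y)$ satisfies {\rm(\ref{main})} and
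\begin{equation}\label{dist}
E\,d(X_{kT},Y_{kT})\ \ge\ c\,d(x,y)\,e^{-(\lambda-\delta)kT},\qquad k\in\N .
\end{equation}
\end{theorem}

\begin{proof}
The process $Z_s=e^{\lambda s}(\phi(Y_s)-\phi(X_s))$, $s\in\{0,h,2h,\dots\}$, is a martingale. Apply Lemma~\ref{l33}, with a common $T$, to the functions in (\ref{cert}), and add the inequalities. Then do the same with $X$ and $Y$ exchanged. We find $c_1>0$, independent of the coupling, such that for both signs
$$E[Z_{s+T}^\pm\,|\,\cF_s]\ \ge\ c_1e^{\lambda s}d(X_s,Y_s).$$
These two conditional expectations have difference $Z_s$. Their sum is therefore $|Z_s|$ plus twice the smaller one. With $L=\|\nabla\phi\|_\infty$ we get
$$E\big[|Z_{s+T}|\,\big|\,\cF_s\big]\ \ge\ |Z_s|+2c_1e^{\lambda s}d(X_s,Y_s)\ \ge\ (1+2c_1/L)\,|Z_s| .$$
Using the first inequality at $s=0$ and the second one afterwards,
$$Le^{\lambda kT}E\,d(X_{kT},Y_{kT})\ \ge\ E|Z_{kT}|\ \ge\ 2c_1\,d(x,y)\,(1+2c_1/L)^{k-1}.$$
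This proves (\ref{dist}). Given $t\ge0$, choose $k$ with $t<kT\le t+T$. Then $P(\tau>t)\ge E\,d(X_{kT},Y_{kT})/\diam M$, and (\ref{main}) follows after decreasing $c$.
\end{proof}

For a distance $\rho$ on $M$, let $W_\rho$ be the associated $L^1$ Wasserstein distance.

\begin{corollary}\label{c31}
Let $h$ and $\delta$ be as in Theorem~\ref{t31}, and let $\rho$ be any distance on $M$ which is continuous on $M\times M$. If
$W_\rho(P_h(x,\cdot),P_h(y,\cdot))\le e^{-\kappa h}\rho(x,y)$ for all $x,y$, then $\kappa\le\lambda-\delta$.
\end{corollary}

\begin{proof}
The $\rho$-Lipschitz functions are dense in $C(M)$, and $P_h$ preserves them. The space $P_hC(M)$ contains all eigenfunctions, so every smooth function is a $C^1$ limit of smooth $\rho$-Lipschitz functions. Approximating an embedding, we obtain $d\le C\rho$. A Borel selection of optimal transport plans, iterated and filled in with Brownian bridges, gives an $h$-co-adapted coupling with $E\rho(X_{kh},Y_{kh})\le e^{-\kappa kh}\rho(x,y)$. Compare this with (\ref{dist}).
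\end{proof}

\section{Maximal points of the order and generic inefficiency}

A set $U$ is an \emph{upper set} if $y\in U$ and $y\preceq x$ imply $x\in U$. Lower sets are defined symmetrically. We consider the set of maximal points,
\begin{equation}
D=\{a\in M:\ a\preceq x\ \text{implies}\ x=a\}.
\end{equation}
The order is trivial if and only if $D=M$.

\begin{lemma}\label{l41}
Let $y\preceq x$. Then $d(x,U)\le d(y,U)$ for every nonempty closed upper set $U$, and $d(y,L)\le d(x,L)$ for every nonempty closed lower set $L$.
\end{lemma}

\begin{proof}
Fix $r>0$ and put $Q=\{z:d(z,U)\ge r\}$. For $a\in U$ and $z\in Q$ the relation $a\preceq z$ fails, so some $f\in\cA$ has $f(a)>1$ and $f(z)<0$. By compactness we may take a finite minimum over $z$, then a finite maximum over $a$, and truncate. This gives $u\in\cC$ with $0\le u\le1$, $u=1$ near $U$ and $u=0$ on $Q$. By Lemma~\ref{l31}, $P_tu(y)\le P_tu(x)$. Lemma~\ref{l21}(i) now gives
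$$-d(y,U)^2\le\liminf_{t\downarrow0}4t\log P_tu(y)\le\limsup_{t\downarrow0}4t\log P_tu(x)\le-\big((d(x,U)-r)^+\big)^2 .$$
Let $r\downarrow0$. For lower sets, use $-\cC$ in place of $\cC$.
\end{proof}

\begin{lemma}\label{l42}
{\rm(i)} A point $a$ lies in $D$ if and only if $-d(\cdot,a)\in\cC$. In this case $p_t(\cdot,a)\in\cC$ for all $t>0$.

{\rm(ii)} If $u\in\cC$ attains its maximum at only one point, that point lies in $D$.

{\rm(iii)} The set $D$ is closed and convex.

{\rm(iv)} The set $D$ is invariant under the forward flow of $\nabla S$.
\end{lemma}

\begin{proof}
Part (ii) follows from the definition of $D$, and it contains one implication of (i). Conversely, if $a\in D$ then $\{a\}$ is an upper set, and Lemma~\ref{l41} applies. In that case the functions $u_r=c_r(r-d(\cdot,a))^+$, normalized to have integral one, lie in $\cC$. Since $P_tu_r\to p_t(\cdot,a)$ as $r\downarrow0$, (i) is proved.

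By (i), $D$ is closed. Let $a,b\in D$ be closer than the injectivity radius, and let $s\in(0,1)$. The function $-(1-s)d(\cdot,a)^2-s\,d(\cdot,b)^2$ lies in $\cC$. By the triangle inequality, its only maximum point is the point of the minimizing geodesic from $a$ to $b$ at distance $s\,d(a,b)$ from $a$. So (iii) follows from (ii).

For (iv), let $a\in D$ and let $t$ be small. By Lemma~\ref{l21}(i), all maximum points of $p_t(\cdot,a)$ lie in a small ball on which (\ref{heat}) holds. On this ball $\log p_t(z,a)$ is strictly concave in $z$. So there is just one maximum point $z_t$, and $z_t\in D$. By (\ref{heat}) and (\ref{coef}), the critical point equation reads
$$\frac{z_t}{2t}=O(|z_t|)+\frac t{12}\nabla S(a)+O(t^2),\qquad\text{whence}\qquad z_t=\frac{t^2}6\nabla S(a)+O(t^3).$$
Thus $d(\exp_a(s\nabla S(a)),D)=o(s)$ as $s\downarrow0$, for every $a\in D$. By Nagumo's theorem~\cite{Ng}, a closed set with this property is invariant under the forward flow.
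\end{proof}

We call $a\in\partial D$ a \emph{regular point}, with inner unit normal $\nu$, if the following holds in normal coordinates at $a$: for every $\eps>0$, all sufficiently small $z$ with $\langle z,\nu\rangle>\eps|z|$ lie in $D$. These points then lie in the interior of $D$.

\begin{proposition}\label{p41}
At a regular point of $\partial D$, the normal $\nu$ is an eigenvector of the Ricci tensor.
\end{proposition}

\begin{proof}
We work in normal coordinates at the regular point $a$.

\smallskip
\emph{Step 1.} Let $y_k\preceq x_k$, $x_k\ne y_k$, and $x_k,y_k\to a$. We claim that
\begin{equation}\label{dir}
\frac{x_k-y_k}{|x_k-y_k|}\longrightarrow\nu .
\end{equation}
Let $v$ be a subsequential limit. For $b\in D$ near $a$, the function $-d(\cdot,b)^2$ lies in $\cC$. It is smooth near $a$, with gradient $2b$ at $a$. Hence $\langle v,b\rangle\ge0$. By regularity, it follows that $\langle v,\xi\rangle\ge0$ whenever $\langle\xi,\nu\rangle>0$. So $v=\nu$.

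\smallskip
\emph{Step 2.} Fix a unit vector $\xi$ with $\langle\xi,\nu\rangle>0$. For small $s>0$ the point $x=s\xi$ is interior to $D$. We claim that there is a point $y$ with
\begin{equation}\label{pair}
y\preceq x,\qquad y\notin\operatorname{int}D,\qquad d(y,a)=d(x,a)=s .
\end{equation}
Choose $y_k\notin D$ with $y_k\to a$. There are $x_k\ne y_k$ with $y_k\preceq x_k$. Since $a\in D$, we have $d(x_k,a)\le d(y_k,a)\to0$, so (\ref{dir}) holds. The function $d(\cdot,x)$ is smooth near $a$, with gradient $-\xi$ at $a$. For large $k$, therefore,
$$d(x_k,x)-d(y_k,x)=-|x_k-y_k|\big(\langle\xi,\nu\rangle+o(1)\big)<0 .$$
The set $L=\{z:z\preceq x\}$ is a closed lower set containing $x$. Let $z_k$ be a point of $L$ nearest to $y_k$. By Lemma~\ref{l41},
$$d(y_k,z_k)\le d(x_k,L)\le d(x_k,x)<d(y_k,x).$$
So $z_k\ne x$. As $z_k\preceq x$, this means that $z_k\notin D$. A limit point $y$ of $(z_k)$ lies in $L$, is not interior to $D$, and satisfies $d(a,y)\le s$. Since $a\in D$ and $y\preceq x$, also $d(a,y)\ge d(a,x)=s$. This proves (\ref{pair}).

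\smallskip
\emph{Step 3.} Write $y=s\eta_s$ with $|\eta_s|=1$, and let $\eta$ be a limit point of $\eta_s$ as $s\downarrow0$. Since $y\notin\operatorname{int}D$, regularity gives $\langle\eta,\nu\rangle\le0$, and so $\eta\ne\xi$. By (\ref{dir}), $\xi-\eta$ is parallel to $\nu$. Both vectors have length one, hence
$$\eta=\xi-2\langle\xi,\nu\rangle\nu .$$
Lemma~\ref{l42}(i) gives $p_t(y,a)\le p_t(x,a)$. By (\ref{pair}), the Gaussian factors in (\ref{heat}) at $x$ and $y$ are equal. Letting $t\downarrow0$ with $s$ fixed, we obtain $v_0(s\eta_s)\le v_0(s\xi)$. Then (\ref{coef}) gives, as $s\downarrow0$,
$$\Ric_a(\eta,\eta)\le\Ric_a(\xi,\xi).$$
Take $\xi=(w+\nu)/\sqrt2$, where $w$ is a unit vector orthogonal to $\nu$. Then $\eta=(w-\nu)/\sqrt2$, and the last inequality says that $\Ric_a(w,\nu)\ge0$. Replacing $w$ by $-w$, we get $\Ric_a(w,\nu)=0$.
\end{proof}

We now introduce three conditions on the metric.

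\medskip
\noindent{\bf(H4.1)} The eigenvalue $\lambda$ is simple and, for one choice of its sign, $\phi$ attains its maximum at a single point $a_0$, which is a nondegenerate critical point.

\smallskip
\noindent{\bf(H4.2)} The vectors $(\nabla^2S)^j\,\nabla S$, $0\le j\le n-1$, span the tangent space at $a_0$.

\smallskip
\noindent{\bf(H4.3)} Outside a set of zero $(n-1)$-dimensional Hausdorff measure, $\Ric$ has $n$ distinct eigenvalues. No piece of smooth hypersurface has a normal which is everywhere an eigenvector of $\Ric$.

\begin{theorem}\label{t41}
Under {\rm(H4.1)}, {\rm(H4.2)} and {\rm(H4.3)} the order is trivial. Hence the conclusions of Theorem~\ref{t31} and Corollary~\ref{c31} hold.
\end{theorem}

\begin{proof}
By Lemma~\ref{l42}(ii), $a_0\in D$. Let $D_0$ be its component. By Lemma~\ref{l22}, $D_0$ is the closure of a connected totally geodesic submanifold $N$, relatively open in $D$. By Lemma~\ref{l42}(iv), $\nabla S$ is tangent to $N$. As $N$ is totally geodesic, $\nabla^2S$ then maps $TN$ into itself. So all the vectors in (H4.2) are tangent to $N$ along $N$. They are independent on a neighbourhood of $a_0$, and this neighbourhood meets $N$. Hence $\dim N=n$, and $D_0$ is the closure of its interior.

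Suppose that $D_0\ne M$, and take $b\in\partial D_0$. There is an open ball $B\subset D_0$ close to $b$. For each $a\in D$ near $b$, the geodesic segments from $a$ to the points of $B$ lie in $D$. In a chart at $b$, the set $D$ thus contains a translate of one fixed truncated open cone at each of its points near $b$. Therefore, near $b$, it is the region above the graph of a Lipschitz function $\psi$.

Let $\Sigma$ be the set of points of this graph at which $\psi$ is differentiable. They are regular points. By convexity, at $a\in\Sigma$ we have
\begin{equation}\label{supp}
\langle\nu(a),\exp_a^{-1}b'\rangle\ge0
\end{equation}
for all $b'\in D$ closer to $a$ than the injectivity radius. It follows that $\nu$ is continuous on $\Sigma$. Indeed, if $a_k\to a$ in $\Sigma$, then any limit of $\nu(a_k)$ satisfies (\ref{supp}) at $a$, and so equals $\nu(a)$ by regularity.

By Rademacher's theorem and (H4.3), there is $a\in\Sigma$ at which $\Ric$ has distinct eigenvalues. Near $a$ its unit eigenvectors form $2n$ smooth fields. By Proposition~\ref{p41} and continuity, $\nu$ coincides on $\Sigma$, near $a$, with one of these fields. So locally $\nabla\psi(w)=H(w,\psi(w))$ almost everywhere, with $H$ smooth. Hence $\psi$ is $C^1$ there, and by iteration it is smooth. Its graph contradicts (H4.3). We conclude that $D=M$.
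\end{proof}

The next two propositions are proved in the Appendix.

\begin{proposition}\label{p42}
The metrics satisfying {\rm(H4.1)} and {\rm(H4.2)} form an open dense subset of $\cR$. If $n\ge3$, then {\rm(H4.3)} holds on a residual subset of $\cR$.
\end{proposition}

On a surface every vector is an eigenvector of $\Ric$, so Proposition~\ref{p41} gives nothing. The following substitute uses only Lemma~\ref{l42}.

\begin{proposition}\label{p43}
Let $n=2$ and $\alpha\in(0,1)$. Every metric satisfying {\rm(H4.1)} is a $C^{2,\alpha}$ limit of smooth metrics which satisfy {\rm(H3.1)} and have trivial order.
\end{proposition}

Our main result follows.

\begin{theorem}\label{t42}
Let $M$ be a closed connected manifold of dimension $n\ge2$. There is a set $\cG\subset\cR$ with the following properties.
\begin{itemize}
\item[\rm(i)] It is open in the $C^2$ topology. It is dense in the $C^\infty$ topology if $n\ge3$, and in every $C^{2,\alpha}$ topology, $\alpha<1$, if $n=2$.
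\item[\rm(ii)] For each $g\in\cG$ there is $h_0>0$, and for each $h\le h_0$ there are $c,\delta>0$, such that
$$P(\tau>t)\ \ge\ c\,d(x,y)\,e^{-(\lambda-\delta)t},\qquad t\ge0,$$
for all $x,y\in M$ and all $h$-co-adapted couplings from $(x,y)$. The conclusion of Corollary~\ref{c31} also holds.
\end{itemize}
In particular, for $g\in\cG$ no co-adapted coupling from two distinct points is efficient.
\end{theorem}

\begin{proof}
Let $\cG$ be the set of metrics which satisfy (H3.1) and have trivial order. It is open by Lemma~\ref{l32}. It is dense by Proposition~\ref{p42}, combined with Theorem~\ref{t41} if $n\ge3$ and with Proposition~\ref{p43} if $n=2$. Part (ii) is Theorem~\ref{t31} and Corollary~\ref{c31}.
\end{proof}

The restriction to small $h$ is necessary for every $g\in\cG$.

\begin{theorem}\label{t43}
Assume {\rm(H3.1)}. For every sufficiently large $h$ there is a constant $C$ such that, from each $(x,y)$, some $h$-co-adapted coupling satisfies $P(\tau>t)\le Ce^{-\lambda t}$ for all $t\ge0$.
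\end{theorem}

\begin{proof}
Put $\theta=\frac13\int\phi^+dm\in(0,1)$ and $\eps=\theta/\diam M$. The set
$$K=\{(x,y):\ \phi(x)-\phi(y)\ge\eps\,d(x,y)\}$$
is a closed partial order. We claim that each set $U$ as in Lemma~\ref{l24} satisfies
\begin{equation}\label{upper}
\int_U\phi\,dm\ \ge\ \theta\min\{m(U),m(U^c)\}.
\end{equation}
Let $U\neq\emptyset$ and $b=\min_U\phi$. Then $\{\phi\ge b+\theta\}\subset U\subset\{\phi\ge b\}$. If $b\ge\theta$, the integral is at least $\theta m(U)$. If $b\le-2\theta$, it equals $-\int_{U^c}\phi\,dm\ge\theta m(U^c)$. Otherwise $U$ differs from $\{\phi>0\}$ only where $|\phi|\le2\theta$, and the integral is at least $3\theta-2\theta$. This proves (\ref{upper}).

Since $\lambda$ is simple, the eigenfunction expansion gives
$$P_h(x,dz)-P_h(y,dz)=e^{-\lambda h}\big[(\phi(x)-\phi(y))\phi(z)+d(x,y)R_h(x,y,z)\big]\,m(dz),$$
where $R_h$ has mean zero in $z$ and tends to zero uniformly as $h\to\infty$. Take $h$ so large that $|R_h|\le\eps\theta$. If $(x,y)\in K$, then by (\ref{upper}) this signed measure is nonnegative on each of the sets $U$. Apply Lemma~\ref{l24} to its positive and negative parts, and put the common part of $P_h(x,\cdot)$ and $P_h(y,\cdot)$ on the diagonal. We obtain a maximal coupling of these two laws which is carried by $K$. On the reversed relation $K^{-1}$ use the reversed coupling, and elsewhere use any maximal coupling. These constraints are closed, so the choice can be made Borel in $(x,y)$. Call the resulting kernel $Q$.

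Let $q(x,y)$ be the mass which $Q(x,y;\cdot)$ puts off the diagonal. By maximality,
$$q(x,y)\le\tfrac12e^{-\lambda h}\big(|\phi(x)-\phi(y)|+\eps\theta\,d(x,y)\big).$$
Put $V(x,y)=|\phi(x)-\phi(y)|$ on $K\cup K^{-1}$, and $V=\omega:=\max\phi-\min\phi$ elsewhere. On $K\cup K^{-1}$ we have $QV=e^{-\lambda h}V$ and $q\le e^{-\lambda h}V$. Elsewhere $q\le\theta e^{-\lambda h}$ and $QV\le\omega q$. As $\theta\le\min\{1,\omega\}$, both $QV$ and $q$ are at most $e^{-\lambda h}V$ everywhere. The chain with kernel $Q$ is therefore off the diagonal after $k\ge1$ steps with probability at most $\omega e^{-\lambda kh}$, and it never leaves the diagonal. Fill it in with Brownian bridges, using the same bridge when the two pairs of endpoints agree.
\end{proof}

\begin{remark}\rm
Some exceptional metrics must be excluded in Theorem~\ref{t42}, since the reflection coupling on a round sphere is efficient. The proof gives no explicit value of $\delta$. For surfaces we have not proved that $\cG$ is dense in the $C^\infty$ topology, and we do not know whether it is.
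\end{remark}

\section{Appendix}

\subsection{Proof of Proposition~\ref{p42}}

Conditions (H4.1) and (H4.2) together are open, because $\phi$ depends continuously on $g$ and its maximum is nondegenerate. Steps 1 and 2 prove density, and Step 3 treats (H4.3).

\smallskip
\emph{Step 1.} Let $O_g$ be the open set of points at which the vectors in (H4.2) span the tangent space. Fix a point, with normal coordinates $z$. Replace $g$ by $e^{2u}g$, where $u$ is, near the point, the sum of a homogeneous cubic and a homogeneous quartic polynomial. The new scalar curvature is
$$e^{-2u}\big(S-2(n-1)\Delta u-(n-1)(n-2)|\nabla u|^2\big)=S-2(n-1)\Delta_0u+O(|z|^3),$$
where $\Delta_0$ is the Euclidean Laplacian. So the pair $(\nabla S,\nabla^2S)$ at the point can be changed by any small amount. In particular we can make the eigenvalues of $\nabla^2S$ distinct and all components of $\nabla S$ in an eigenbasis nonzero. The point then lies in $O_g$. Applying Baire's theorem to a countable dense set of points, we see that $O_g$ is dense in $M$ for a residual set of metrics.

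\smallskip
\emph{Step 2.} The argument here is of the type used in~\cite{Uh}. By Step 1 and Lemma~\ref{l23}, we may start from a metric for which $O_g$ is dense, $\lambda$ is simple and $\phi$ is Morse. Let $a_1,\dots,a_l$ be the maximum points of $\phi$. Choose an open ball $B$ such that $\nabla\phi\ne0$ on $\overline B$. For a trace-free symmetric endomorphism field $A$ supported in $B$, the metric $g(e^{\sigma A}\cdot,\cdot)$ has the same volume form as $g$. The derivatives at $\sigma=0$ of its eigenvalue and eigenfunction satisfy
\begin{equation}\label{var}
(\Delta+\lambda)\dot\phi=\operatorname{div}(A\nabla\phi)-\dot\lambda\phi .
\end{equation}
We claim that the linear map
\begin{equation}\label{onto}
A\longmapsto\big(d\dot\phi(a_1),\ \dot\phi(a_1)-\dot\phi(a_2),\ \dots,\ \dot\phi(a_1)-\dot\phi(a_l)\big)
\end{equation}
is onto. If not, there is a nonzero distribution $\Lambda$ of order at most one, supported on the $a_i$, with $\Lambda(\phi)=0$ and $\Lambda(\dot\phi)=0$ for all $A$. Solve $(\Delta+\lambda)G=\Lambda$ with $G$ orthogonal to $\phi$. The distribution $G$ is smooth away from the $a_i$. By (\ref{var}), $\int\langle A\nabla\phi,\nabla G\rangle\,dm=0$ for all $A$. So on $B$ the symmetric product of $d\phi$ and $dG$ is pointwise a multiple of $g$. Its quadratic form vanishes on $\ker d\phi$, so this multiple is zero. Hence $dG=0$ on $B$, and $\lambda G=-\Delta G=0$ there. By unique continuation, $G$ is supported on the $a_i$. But then $(\Delta+\lambda)G$ is zero or has order at least two, a contradiction.

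Choose a finite-dimensional space of fields $A$ on which (\ref{onto}) is onto. For small $A$ in this space, let $\phi_A$ be the eigenfunction of $g(e^A\cdot,\cdot)$, and let $a_i(A)$ be its critical point near $a_i$. The map
$$A\longmapsto\Big(a_1(A),\ \big(\phi_A(a_1(A))-\phi_A(a_i(A))\big)_{2\le i\le l}\Big)$$
is a submersion at $0$. So there are arbitrarily small $A$ for which $a_1(A)\in O_g$ and all these differences are positive. Then $a_1(A)$ is the only maximum point of $\phi_A$. The metric is unchanged near it, so (H4.1) and (H4.2) hold.

\smallskip
\emph{Step 3.} Let $n\ge3$. We use Thom's transversality theorem~\cite{GG}: given countably many submanifolds of the bundle of $4$-jets of metrics, the jet section of $g$ is transverse to all of them for a residual set of $g$.

Multiplying $g$ by $e^{2u}$, where $u$ and $du$ vanish at a point, changes $\Ric$ at that point by $-(n-2)\nabla^2u-(\Delta u)g$. This is an arbitrary symmetric tensor. So the jets at which $\Ric$ has a repeated eigenvalue form a finite union of submanifolds of codimension at least two.

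On the remaining jets, select three of the eigenvalues, in any of the finitely many ways, and call them $r_1,r_2,r_3$. Let $e_1,e_2,e_3$ be corresponding local unit eigenvector fields, and put
$$\zeta=\langle[e_2,e_3],e_1\rangle .$$
Up to signs, $\zeta$ and its derivative $e_2\zeta$ are smooth functions of the $4$-jet of $g$. We check that they are independent. Take normal coordinates whose axes at the origin are the eigenvectors, with $\partial_i=e_i$ for $i\le3$. Add $\sigma z_2^k$ to $g_{13}=g_{31}$, where $k=3$ or $4$, and let a dot denote the derivative at $\sigma=0$. The perturbation has zero Euclidean trace and divergence. Hence, up to $O(|z|^{k-1})$, the only nonzero components of the variation of $\Ric$ are
$$\dot R_{13}=\dot R_{31}=-\tfrac12k(k-1)z_2^{k-2}.$$
Up to the same error, $\dot e_2=0$ and $\dot e_3=\dot R_{13}(r_3-r_1)^{-1}\partial_1$. Also $\dot e_1=O(|z|^{k-2})$. It follows that
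$$\dot\zeta=\frac{k(k-1)(k-2)}{2(r_1-r_3)}\,z_2^{k-3}+O(|z|^{k-2}).$$
At the origin, the choice $k=3$ changes $\zeta$, while $k=4$ leaves $\zeta$ fixed and changes $e_2\zeta$. So $\{\zeta=e_2\zeta=0\}$ is a submanifold of codimension two.

For a residual set of metrics, the points of $M$ whose jets lie in one of these submanifolds therefore form a set of zero $(n-1)$-dimensional measure. Suppose that a piece of hypersurface has an eigenvector of $\Ric$ as its normal at every point. It contains a point outside this null set. Near that point we may label the eigenvectors so that the normal is $e_1$. Then $e_2$ and $e_3$ are tangent to the hypersurface, and so is their bracket. Thus $\zeta=0$ along the hypersurface, and hence $e_2\zeta=0$. This contradicts the choice of the point, and (H4.3) is proved. \qed

\subsection{Proof of Proposition~\ref{p43}}

We perturb the curvature near a long curve, in such a way that convexity and the flow of $\nabla S$ carry the set $D$ along the whole curve.

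\smallskip
\emph{Step 1.} There is $r>0$ such that all metrics in a $C^2$ neighbourhood of $g$ have injectivity radius greater than $r$ and satisfy
\begin{equation}\label{bilip}
d(\exp_bv,\exp_bw)\ge\tfrac12|v-w|,\qquad b\in M,\quad |v|,|w|\le r .
\end{equation}
For such a metric, a closed convex set $C$ which is $r/8$-dense equals $M$. Indeed, suppose that $z\notin C$. Let $b\in C$ be nearest to $z$, and let $\nu$ be the unit vector at $b$ pointing to $z$. By convexity and the first variation formula, $\langle\exp_b^{-1}b',\nu\rangle\le0$ for all $b'\in C$ with $d(b,b')\le r$. By (\ref{bilip}), the point $\exp_b(r\nu/2)$ is then at distance at least $r/4$ from $C$, a contradiction.

Choose an embedded unit-speed curve $\gamma:[-1,\ell+1]\to M$ with $\gamma(0)=a_0$, such that $\gamma([0,\ell])$ is $r/10$-dense. In Fermi coordinates $z=(z_1,z_2)$ along $\gamma$, the curve is $\{z_2=0\}$ and $g_{ij}=\delta_{ij}+O(|z_2|)$.

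\smallskip
\emph{Step 2.} The polygonal path through
$$(0,0),\quad(2,1),\quad(\tfrac52,1),\quad(\tfrac12,0),\quad(\tfrac12,-1)$$
projects injectively to the cylinder $\mathcal Z=(\R/\mathbb Z)\times\R$. The point $e=(1,0)$ is interior to the triangle with vertices $(0,0)$, $(2,1)$ and $(\frac12,-1)$. Rounding the corners, we get a smooth arc $\Gamma$ which starts at $0$ and embeds in $\mathcal Z$. It contains points $q_1,q_2$ such that $e$ is interior to the triangle $0q_1q_2$.

Extend arclength from the image of $\Gamma$ to a function $G\in C_c^\infty(\mathcal Z)$ whose gradient along $\Gamma$ is the unit tangent. Thus $\Gamma$ is a forward flow line of $\nabla G$. Solving a Dirichlet problem on a finite cylinder and cutting off, we find $F\in C_c^\infty(\mathcal Z)$ with $-2\Delta_0F=G$ near $\Gamma$. We regard $F$ and $G$ as functions on $\R^2$, periodic in the first variable.

Fix $\beta\in(\alpha,1)$ and $\chi\in C_c^\infty((-1,\ell+1))$ with $\chi=1$ near $[0,\ell]$. Put
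$$u_\eps(z)=\eps^{2+\beta}\chi(z_1)F(z/\eps),\qquad g_\eps=e^{2u_\eps}g .$$
Then $g_\eps\to g$ in $C^{2,\alpha}$, and $g_\eps$ satisfies (H3.1) for small $\eps$. Its scalar curvature is $S_\eps=e^{-2u_\eps}(S-2\Delta u_\eps)$. Hence
\begin{equation}\label{grad}
\eps^{1-\beta}\,\nabla S_\eps\big(\eps(je+w)\big)=\nabla G(w)+o(1),
\end{equation}
uniformly for $w$ near $\Gamma$ and integers $0\le j\le\ell/\eps$.

The first eigenfunction of $g_\eps$ solves $-\Delta\phi_\eps=\lambda_\eps e^{2u_\eps}\phi_\eps$. Since $\lambda$ is simple, perturbation theory and the Schauder estimates give $\|\phi_\eps-\phi\|_{C^2}=O(\|u_\eps\|_{C^1})=O(\eps^{1+\beta})$. By (H4.1), $\phi_\eps$ has a single maximum point, at distance $o(\eps)$ from $a_0$. This point lies in the set $D_\eps$ of maximal points for $g_\eps$.

\smallskip
\emph{Step 3.} We claim that there is $\rho>0$ with the following property, for all small $\eps$ and all integers $0\le j\le\ell/\eps$: if $D_\eps$ contains a point within $\rho\eps$ of $\eps je$, then it contains $\eps(j+1)e$.

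Use the coordinate $w=z/\eps-je$. By Lemma~\ref{l42}(iv), $D_\eps$ contains the forward flow line of $\nabla S_\eps$ from the given point. By (\ref{grad}) and Gronwall's lemma, this line follows $\Gamma$ to within $C\rho+o(1)$. So $D_\eps$ contains three points within $C\rho+o(1)$ of $0$, $q_1$ and $q_2$. By convexity, it contains all geodesic segments from the first of them to the segment joining the other two. In the coordinate $w$, the metrics $\eps^{-2}g_\eps$ converge to the Euclidean metric in $C^2$ on bounded sets, uniformly in $j$. These segments therefore define a continuous map from the triangle $0q_1q_2$ into $D_\eps$ which moves each point by at most $C\rho+o(1)$. For small $\rho$ and $\eps$, the image of the boundary winds once around $e$. So the image contains $e$, which proves the claim.

By Step 2 and induction, $D_\eps$ contains $\gamma(j\eps)$ for $1\le j\le\ell/\eps$. Thus it is $r/8$-dense for $g_\eps$ when $\eps$ is small. By Step 1, $D_\eps=M$, and the order of $g_\eps$ is trivial. \qed

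\begin{thebibliography}{99}\small

\bibitem{BaK1} S. Banerjee and W. S. Kendall, Coupling the Kolmogorov diffusion: maximality and efficiency considerations, \emph{Adv. in Appl. Probab.} 48(A) (2016), 15--35.

\bibitem{BaK2} S. Banerjee and W. S. Kendall, Rigidity for Markovian maximal couplings of elliptic diffusions, \emph{Probab. Theory Related Fields} 168 (2017), 55--112.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem{BCS} N. Bou-Rabee, S. Cox and R. Schieven, On couplings for kinetic Langevin diffusions, arXiv:2605.31088 (2026).

\bibitem{BuK} K. Burdzy and W. S. Kendall, Efficient Markovian couplings: examples and counterexamples, \emph{Ann. Appl. Probab.} 10 (2000), 362--409.

\bibitem{CG} J. Cheeger and D. Gromoll, On the structure of complete manifolds of nonnegative curvature, \emph{Ann. of Math.} 96 (1972), 413--443.

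\bibitem{CW1} M.-F. Chen and F.-Y. Wang, Application of coupling method to the first eigenvalue on manifold, \emph{Sci. China Ser. A} 37 (1994), 1--14.

\bibitem{CW2} M.-F. Chen and F.-Y. Wang, Estimation of spectral gap for elliptic operators, \emph{Trans. Amer. Math. Soc.} 349 (1997), 1239--1267.

\bibitem{Cr} M. Cranston, Gradient estimates on manifolds using coupling, \emph{J. Funct. Anal.} 99 (1991), 110--124.

\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.

\bibitem{Gr} D. Griffeath, A maximal coupling for Markov chains, \emph{Z. Wahrsch. Verw. Gebiete} 31 (1975), 95--106.

\bibitem{Ke} W. S. Kendall, Nonnegative Ricci curvature and the Brownian coupling property, \emph{Stochastics} 19 (1986), 111--129.

\bibitem{Ku} K. Kuwada, Characterization of maximal Markovian couplings for diffusion processes, \emph{Electron. J. Probab.} 14 (2009), 633--662.

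\bibitem{Lu} M. Ludewig, Strong short-time asymptotics and convolution approximation of the heat kernel, \emph{Ann. Global Anal. Geom.} 55 (2019), 371--394; arXiv:1607.05152.

\bibitem{LP} A. Lytchak and A. Petrunin, About every convex set in any generic Riemannian manifold, \emph{J. Reine Angew. Math.} 782 (2022), 235--245.

\bibitem{Na} L. Nachbin, \emph{Topology and Order}, Van Nostrand, 1965.

\bibitem{Ng} M. Nagumo, \"Uber die Lage der Integralkurven gew\"ohnlicher Differentialgleichungen, \emph{Proc. Phys.-Math. Soc. Japan} 24 (1942), 551--559.

\bibitem{Ol} Y. Ollivier, Ricci curvature of Markov chains on metric spaces, \emph{J. Funct. Anal.} 256 (2009), 810--864.

\bibitem{Sa} J. Salez, Spectral gap and curvature of monotone Markov chains, arXiv:2305.04688 (2023).

\bibitem{St} V. Strassen, The existence of probability measures with given marginals, \emph{Ann. Math. Statist.} 36 (1965), 423--439.

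\bibitem{SS} M. Yu. Sverchkov and S. N. Smirnov, Maximal coupling of $D$-valued processes, \emph{Soviet Math. Dokl.} 41 (1990), 352--354.

\bibitem{Uh} K. Uhlenbeck, Generic properties of eigenfunctions, \emph{Amer. J. Math.} 98 (1976), 1059--1078.

\bibitem{Va} S. R. S. Varadhan, On the behavior of the fundamental solution of the heat equation with variable coefficients, \emph{Comm. Pure Appl. Math.} 20 (1967), 431--455.

\end{thebibliography}

\end{document}
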